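\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\AT}{\mathcal A_T}
\newcommand{\N}{\mathcal N}
\newcommand{\s}{\mathbf s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}

\title[Exact controllability by a moving point source]{Exact controllability of the 1D wave equation by a moving point source: rays, expansion and random trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A string forced at a fixed interior point is never exactly controllable in the energy space with $L^2$ controls. We show that an arbitrarily small motion of the point removes this obstruction. Consider
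\[
w_{tt}-w_{xx}+V(x)w=q(t)\delta_{\gamma(t)},\qquad q\in L^2(0,T),\quad |\gamma'|<1,
\]
on an interval with Dirichlet conditions, where $V$ is smooth. Let $T_*$ be twice the length of the interval. We prove the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $T>T_*$, then for all but finitely many positions $\xi$, almost every smooth trajectory $C^1$-close to $\xi$ gives exact controllability in $H^1_0\times L^2$. On the whole line, such a source placed between two fixed ones reaches every compatible outgoing state.
\item No trajectory does so when $T\le T_*$. At any time, piecewise uniform motions and Baire-generic $C^1$ motions fail as well.
\item For $V=0$, exact controllability is equivalent to an expansion property of the rays that cross on the trajectory.
\item For $V=0$, a point damper with a suitable, arbitrarily small periodic motion makes the energy decay exponentially.
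\end{enumerate}
The main step is an almost sure spectral gap theorem for random smooth circle diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setting}
Choose units in which the wave speed is $1$ and the string is $\Omega=(0,\frac12)$, so that the round-trip time is $T_*=1$. A \emph{trajectory} is a Lipschitz map $\gamma:[0,T]\to\Omega$ with $\norm{\gamma'}_\infty<1$. For a real potential $V\in C^\infty(\overline\Omega)$ and $q\in L^2(0,T)$, consider
\begin{equation}\label{eq:string}
\begin{cases}
w_{tt}-w_{xx}+V(x)w=q(t)\delta_{\gamma(t)},&(t,x)\in(0,T)\times\Omega,\\
w(t,0)=w(t,\tfrac12)=0,\qquad w(0,\cdot)=w_t(0,\cdot)=0.
\end{cases}
\end{equation}
A string with smooth variable density and tension takes this form in the travel-time coordinate. The terminal map $S_\gamma q=(w(T),w_t(T))$ is bounded from $L^2(0,T)$ to $\X=H^1_0(\Omega)\times L^2(\Omega)$. We call $\gamma$ \emph{exactly controlling} if $S_\gamma$ is onto. Any state of finite energy can then be steered to any other in time $T$.

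We also consider three sources on the line, again with zero initial data and $L^2$ controls:
\begin{equation}\label{eq:line}
w_{tt}-w_{xx}=q_1(t)\delta_0+q(t)\delta_{\gamma(t)}+q_3(t)\delta_{1/2},\qquad x\in\R.
\end{equation}
Let $\mathcal R_\gamma(T)$ be its set of terminal states. As in \cite{AS}, write $R,L=\frac12(u_1\mp u_0')$ for the Riemann invariants of $(u_0,u_1)\in\dot H^1(\R)\times L^2(\R)$, and let $\AT$ be the space of states with
\[
\operatorname{supp}R\subset[0,\tfrac12+T],\qquad \operatorname{supp}L\subset[-T,\tfrac12],\qquad \int R=\int L.
\]
One always has $\mathcal R_\gamma(T)\subset\AT$.

The two rays through $(t,\gamma(t))$ are indexed by the points
\[
a(t)=t-\gamma(t),\qquad b(t)=t+\gamma(t)
\]
of the circle $\T=\R/\Z$. Both problems are governed by the bounded operator
\[
D:L^2(\T)\to L^2(0,T),\qquad DF=F\circ b-F\circ a.
\]
We denote the mean-zero subspace by $L^2_0(\T)$.

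\subsection{Background}
For a fixed actuator, the reachable states of a string depend on the arithmetic of its position and never fill the energy space; see \cite{Lions,FP,AI,DZ}. For the same reason, a fixed point damper on a Dirichlet string gives no uniform decay of the energy \cite{JTZ}; other boundary conditions are studied in \cite{AHT}. Ammari and Sini \cite{AS} found the same obstruction on the line. For $\gamma\equiv\xi$, they reduce \eqref{eq:line} to a cohomological equation over the rotation by $2\xi$. When $T\ge1$, the reachable set is a proper closed subspace of $\AT$ for rational $\xi$, and is dense but not closed for irrational $\xi$. They also determine the cost of the resulting small divisors.

Moving the actuator is a classical proposal for avoiding these effects. Khapalov \cite{Khapalov} constructs control curves for vector-valued inputs, in state spaces weaker than $\X$. The closest result to ours is due to Castro \cite{Castro}, who gives sufficient conditions on $\gamma$ for exact controllability in $L^2\times H^{-1}$ with controls in $H^{-1}(0,T)$. His observability inequality bounds $DF$ from below in $H^1$. The energy space requires a lower bound in $L^2$, and this is a different problem: by Theorem~\ref{thm:no} below, no piecewise uniform motion satisfies it. We know of no earlier trajectory that is exactly controlling in the above sense.

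The $L^2$ bound turns out to be a condition of the type that defines continuous monotone expanders. Such expanders were constructed by Bourgain and Yehudayoff \cite{BY}, and more generally in \cite{BISG}, from M\"obius maps with algebraic entries and product theorems in $SL_2(\R)$. From these papers we take the strategy of proving a gap modulo a finite-dimensional space for the unitary operators of maps close to the identity. Essential spectral gaps for volume-preserving diffeomorphisms are obtained in \cite{DD}; on the circle such maps are isometries, so that theory does not apply here.

Our proof of the gap adapts the trace method for random lifts of graphs \cite{BL,MOP}. The exclusion of small subgraphs with two cycles comes from \cite{Friedman,MOP}. Estimating the probability that an orbit nearly closes is in the spirit of \cite{KH}.

\subsection{Main results}
Fix $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac34,\frac34]$. Let $\omega_{j,l}$ be independent random variables with a common $C^\infty$ density supported in $[-1,1]$, and set
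\begin{equation}\label{eq:noise}
h(t)=\sum_{j\ge1}A_j\sum_{l\in\Z}\omega_{j,l}\,\psi(2^jt-l),\qquad A_j=j^{-j}.
\end{equation}
Each derivative of $h$ is bounded by a deterministic constant. We call $\psi(2^jt-l)$ a \emph{bump of level $j$}, and the interval $|2^jt-l|\le\frac34$ its \emph{plateau}.

\begin{theorem}[Exact controllability]\label{thm:main}
Let $T>1$. There is a finite set $E_T\subset\Omega\cap\mathbb Q$, empty when $T$ exceeds an absolute constant, such that every $\xi\in\Omega\setminus E_T$ admits an $\varepsilon>0$ with the following property. Let $V\in C^\infty(\overline\Omega)$, $\gamma_0\in C^\infty([0,T])$ and $\tau>0$, with
\[
\norm{\gamma_0-\xi}_{C^1}+\tau<\varepsilon.
\]
Then, almost surely, $\gamma=\gamma_0+\tau h$ is exactly controlling for \eqref{eq:string}, and $\mathcal R_\gamma(T)=\AT$ for \eqref{eq:line}.
\end{theorem}

Since $\gamma_0$ is arbitrary, almost every smooth trajectory in a $C^1$-neighbourhood of $\xi$ is exactly controlling, in the sense of prevalence \cite{HSY}. Since $E_T$ is finite, every constant trajectory is a $C^\infty$ limit of exactly controlling ones. The next theorem shows that the time $T_*=1$ is sharp and that the choice of motion matters.

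\begin{theorem}[Obstructions]\label{thm:no}
Let $V\in C^\infty(\overline\Omega)$. In each of the following cases, $\gamma$ is not exactly controlling and $\mathcal R_\gamma(T)\ne\AT$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T\le1$ and $\gamma$ is arbitrary;
\item $T$ is arbitrary and $\gamma$ is affine on each of finitely many intervals covering $[0,T]$;
\item $T$ is arbitrary and $\gamma$ belongs to a certain residual subset of the $C^1$ trajectories.
\end{enumerate}
\end{theorem}

In a homogeneous medium there is a criterion valid for every trajectory.

\begin{theorem}[Expansion criterion]\label{thm:crit}
Let $V=0$ and $T>0$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gamma$ is exactly controlling.
\item $\mathcal R_\gamma(T)=\AT$.
\item There is $C$ such that $\norm F\le C\norm{DF}$ for all $F\in L^2_0(\T)$.
\item There is $c>0$ such that, for all measurable $E\subset\T$ with $|E|\le\frac12$,
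\[
\big|\{t\in(0,T):\text{exactly one of }a(t),b(t)\text{ lies in }E\}\big|\ge c|E|.
\]
\end{enumerate}
\end{theorem}

Finally, let $\{w_t\}$ be the mean of the two one-sided velocities at $x=\gamma(t)$.

\begin{corollary}[Exponential stabilisation]\label{cor:damp}
Let $\xi\in\Omega$ and $\Theta>1$. Every $C^\infty$-neighbourhood of the constant $\xi$ contains a $\Theta$-periodic trajectory with the following property. For each $\sigma>0$ there are $C,c>0$ such that the energy of every solution of
\[
w_{tt}-w_{xx}=-\sigma\{w_t\}\,\delta_{\gamma(t)},\qquad w(t,0)=w(t,\tfrac12)=0,
\]
with data in $\X$ satisfies $\mathcal E(t)\le Ce^{-ct}\mathcal E(0)$.
\end{corollary}

\subsection*{Outline}
Section~\ref{sec:obs} reduces both problems to estimates for $D$ and proves Theorem~\ref{thm:crit}. Section~\ref{sec:no} proves Theorem~\ref{thm:no}. Section~\ref{sec:random} contains the spectral gap theorem, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:damp} treats the damper.

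\section{The observation operator}\label{sec:obs}

For $F\in L^2_0(\T)$, put $\varphi^0(t,x)=F(t+x)-F(t-x)$. The map from $F$ to the Cauchy data of $\varphi^0$ is an isomorphism onto $L^2(\Omega)\times H^{-1}(\Omega)$. Let $\varphi_F$ be the Dirichlet solution of $\varphi_{tt}-\varphi_{xx}+V\varphi=0$ with these data.

The difference $\varphi_F-\varphi^0$ solves the free equation with zero data and source $-V\varphi_F$. Its norm in $C([0,T];H^1_0)\cap C^1([0,T];L^2)$ is therefore at most $C\norm F$. This space embeds compactly in $C([0,T]\times\overline\Omega)$, so
\begin{equation}\label{eq:O}
OF:=\varphi_F(\cdot,\gamma(\cdot))=DF+KF,\qquad K\text{ compact},
\end{equation}
with $K=0$ if $V=0$. The solution of \eqref{eq:string} is given by transposition:
\[
\langle w_t(T),\varphi_F(T)\rangle-\langle w(T),\partial_t\varphi_F(T)\rangle=\int_0^Tq\,OF\dd t.
\]
Hence $S_\gamma$ is bounded, and it is onto if and only if
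\begin{equation}\label{eq:obs}
\norm F\le C\norm{OF}\qquad(F\in L^2_0(\T)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The equivalence of (i) and (iii) is \eqref{eq:obs}.

\emph{Equivalence of \textup{(ii)} and \textup{(iii)}.} For $U\in\AT$, let $\Pi_U$ be the $1$-periodisation of $R(y)-L(-y)$. By \cite[Theorem~3.1]{AS}, a state $U\in\AT$ is produced by the two fixed sources exactly when $\Pi_U=0$. The map $U\mapsto\Pi_U$ sends $\AT$ onto $L^2_0(\T)$: given $g$, take $R(x)=g(x)$ and $L(x)=-g(-x)$ on $\Omega$, and zero elsewhere. The state produced by the moving source alone satisfies
\[
\int Rf=\frac12\int_0^Tq(t)f(T-a(t))\dd t,\qquad \int Lf=\frac12\int_0^Tq(t)f(b(t)-T)\dd t
\]
for test functions $f$. It lies in $\AT$, and $\Pi_U(T-\cdot)=-\frac12D^*q$. Thus (ii) holds if and only if $D^*$ maps onto $L^2_0(\T)$, which is equivalent to (iii).

\emph{Equivalence of \textup{(iii)} and \textup{(iv)}.} Taking $F=\mathbf 1_E-|E|$ in (iii) gives (iv). The converse is Cheeger's argument. If $f\ge0$ and $|\{f>0\}|\le\frac12$, apply (iv) to the level sets of $f^2$ and integrate:
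\[
c\norm f^2\le\int_0^T|D(f^2)|\dd t\le C\norm{Df}\norm f.
\]
For real $F\in L^2_0(\T)$ with median $m$, use this for $f=(F-m)_\pm$. Since $|Df|\le|DF|$ and $\norm F\le\norm{F-m}$, we obtain (iii).
\end{proof}

\section{Obstructions}\label{sec:no}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
By Theorem~\ref{thm:crit}, it suffices to disprove \eqref{eq:obs}. If \eqref{eq:obs} holds, approximating $K$ by an operator of finite rank gives $f_1,\dots,f_n\in L^2(\T)$ such that
\begin{equation}\label{eq:semi}
\norm F^2\le C\norm{DF}^2+\sum_i|\langle F,f_i\rangle|^2\qquad(F\in L^2(\T)).
\end{equation}
Identify $\T$ with $[0,1)$. Let $G_\nu:\R\to\{\pm1\}$ take independent random signs on the dyadic intervals of length $2^{-\nu}$. Given measurable maps $B_1,\dots,B_N:[0,1)\to\R$ with finite fibres, put $F_\nu=\sum_pG_\nu\circ B_p$. As $\nu\to\infty$,
\[
\E\,F_\nu(x)F_\nu(y)\longrightarrow\#\{(p,p'):B_px=B_{p'}y\}
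\]
boundedly, and the limit vanishes for almost every $(x,y)$. Hence $\E|\langle F_\nu,f_i\rangle|^2\to0$, whereas $\E\norm{F_\nu}^2\ge N$. So \eqref{eq:semi} implies
\begin{equation}\label{eq:N}
N\le C\limsup_{\nu\to\infty}\E\norm{DF_\nu}^2.
\end{equation}

\emph{Short times.} The intervals $a([0,T])$ and $b([0,T])$ have total length $2T\le2$. One of the two maps, say $a$, is therefore injective modulo $1$ on $(0,T)$. Define $f:\T\to\T$ by $f(a(t))=b(t)$, and by the identity off $a((0,T))$. Take for $B_p$ the $p$th iterate of $f$. The sum defining $DF_\nu$ telescopes, so $|DF_\nu|\le2$. This contradicts \eqref{eq:N} for large $N$.

\emph{Piecewise uniform motion.} There is a finite set of increasing affine maps of $\R$ such that, for every $t$, one of them, $A$, sends the fractional part of $a(t)$ to that of $b(t)$. The group they generate is solvable, hence amenable. Given $\eta>0$, it contains a finite set $\Phi=\{B_1,\dots,B_N\}$ with $|\Phi A\,\triangle\,\Phi|\le\eta N$ for all these $A$. All but countably many points have trivial stabiliser in this group. Thus $\E|DF_\nu(t)|^2\to|\Phi A\,\triangle\,\Phi|$ for almost every $t$, and \eqref{eq:N} gives $1\le CT\eta$. This fails for small $\eta$.

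\emph{Generic motion.} Let $m(\gamma)=\inf\norm{OF}/\norm F$, over nonzero continuous $F\in L^2_0(\T)$. Then \eqref{eq:obs} means $m(\gamma)>0$. For such $F$ the function $\varphi_F$ is continuous, so $m$ is upper semicontinuous under uniform convergence. In particular, $\{m<1/n\}$ is open in $C^1$.

This set is also dense. Approximate a $C^1$ trajectory in $W^{1,\infty}$ by a piecewise affine one, on which $m=0$ by (b), and mollify the latter at a sufficiently small scale. Hence $\{m=0\}$ is residual. Intersect the sets obtained for $V$ and for the zero potential.
\end{proof}

\section{Random circle diffeomorphisms}\label{sec:random}

\subsection{The model}
Put $d=2^{35}$; we make no attempt to optimise this number. Fix $j_0\ge1$ and $\tau>0$. For $1\le i\le d$, fix smooth increasing circle diffeomorphisms $\alpha_i,\beta_i$ and a smooth $1$-periodic function $\gamma_i^0$. Set
\[
\gamma_i(t)=\gamma_i^0(t)+\tau\sum_{j\ge j_0}A_j\sum_{l\in\Z}\omega_{i,j,l}\,\psi(2^jt-l).
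\]
The coefficients are distributed as in \eqref{eq:noise}. They are $2^j$-periodic in $l$ and otherwise independent. Define
\[
X_i(t)=\alpha_i^{-1}(t-\gamma_i(t)),\qquad Y_i(t)=\beta_i^{-1}(t+\gamma_i(t)),\qquad g_i=Y_i\circ X_i^{-1}.
\]
The operators $U_gf=(g')^{1/2}f\circ g$ are unitary on $L^2(\T)$, and
\[
P=\frac1{2d}\sum_{i=1}^d\big(U_{g_i}+U_{g_i}^{-1}\big)
\]
is self-adjoint. Let $Q$ be its spectral projection for the set $\{|z|>\frac12\}$.

\begin{theorem}[Almost sure gap]\label{thm:gap}
There is an absolute constant $\eta>0$ with the following property. If $|\alpha_i'-1|$, $|\beta_i'-1|$ and $|\gamma_i'|$ are at most $\eta$ for all $i$ and all values of the coefficients in $[-1,1]$, then $Q$ has finite rank almost surely.
\end{theorem}

In this section, $C$ may depend on the deterministic data, and $|x-y|$ is the distance on $\T$. An absolute constant $\lambda\in(1,1.1)$ will be fixed close to $1$. We take $\eta$ so small that the derivatives of $\alpha_i^{-1},\beta_i^{-1},X_i,Y_i,g_i^{\pm1}$ lie in $[\lambda^{-1/2},\lambda^{1/2}]$.

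Let $S$ be the alphabet of the $2d$ letters $g_i^{\pm1}$. A word $\s=(s_1,\dots,s_m)\in S^m$, not necessarily reduced, and a point $x_0$ define a path $x_p=s_p(x_{p-1})$. We write $\s(x_0)=x_m$. A step from $X_i(t)$ to $Y_i(t)$ by $g_i$, or back by $g_i^{-1}$, has \emph{label} $i$ and \emph{time} $t\in\T$. We use three facts, in which $\zeta=\omega_{i,j,l}$ is one coefficient of large level.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item For a step $x\mapsto s(x)$, one has $\partial_\zeta s(x)=0$ unless the label is $i$ and the time is in the support of the bump of $\zeta$. If the label is $i$ and the time is in the plateau, then $|\partial_\zeta s(x)|\ge\tau A_j$.
\item Changing all the coefficients of level $j$ moves the points and times of a path of length $m$ by at most $Cm\lambda^mA_j$.
\item For $\s\in S^m$, the partial derivatives of $\s(x)$ in $(x,\zeta)$ of order $\nu$, $1\le\nu\le6$, are bounded by $C\lambda^{\nu m}$.
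\end{enumerate}
Indeed, differentiating $g_i\circ X_i=Y_i$ gives
\[
(\partial_\zeta g_i)(X_i(t))=\big[(\beta_i^{-1})'+g_i'\cdot(\alpha_i^{-1})'\big]\,\partial_\zeta\gamma_i(t),
\]
and for $g_i^{-1}$ the right side is multiplied by $-(g_i^{-1})'$. This proves (F1), and the chain rule gives (F2). For (F3), a single letter has uniformly bounded derivatives up to order $6$, because $2^{6j}A_j$ is bounded. By induction on $\nu$, the bounds $b_\nu(m)$ satisfy $b_\nu(m+1)\le\lambda^{1/2}b_\nu(m)+C\lambda^{\nu m}$, which gives the claim.

\subsection{Graphs with two cycles}
Our graphs are finite and directed, with edges labelled by $1,\dots,d$. Write $e(H)$ for the number of edges and $\chi(H)$ for the Euler characteristic. A graph is \emph{folded} if distinct edges with the same label have distinct tails and distinct heads.

Any graph can be folded by repeatedly identifying two edges that violate this condition. A label-preserving map from a folded graph is locally injective, and hence injective on fundamental groups \cite{Stallings}. A \emph{bicycle} is a connected folded graph with $\chi=-1$ and no vertex of degree one. Every connected proper subgraph of a bicycle has $\chi\ge0$.

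A \emph{$\delta$-placement} assigns a point $x(v)\in\T$ to each vertex, so that $|g_i(x(v))-x(v')|\le\delta$ for each edge $v\to v'$ with label $i$.

\begin{lemma}\label{lem:fold}
Let a graph with at most $M$ edges have a $\delta$-placement. Fold it, possibly after identifying two vertices placed within distance $\delta$. The result has a $10^{M+1}\delta$-placement.
\end{lemma}

\begin{proof}
If two vertices within distance $3\delta$ are identified and given the position of one of them, we obtain a $10\delta$-placement. A single fold identifies vertices within distance $2\lambda\delta\le3\delta$, and there are at most $M$ folds.
\end{proof}

Identify two distinct vertices of a bicycle $H$ and fold. The resulting graph $\bar H$ has no vertex of degree one, and its fundamental group has rank at least $2$. If the rank is $2$, then $\bar H$ is a bicycle, which we call a \emph{successor} of $H$.

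Otherwise $\bar H$ has a connected subgraph of rank $3$ without vertices of degree one. This subgraph consists of at most six arcs joining branch points. Deleting the longest leaves a graph with $\chi=-1$, which contains a bicycle with at most $\frac56e(H)$ edges. We call this bicycle a successor as well.

\begin{lemma}\label{lem:chain}
A chain of successors starting from a bicycle with at most $M$ edges has length $O(\log^2M)$.
\end{lemma}

\begin{proof}
\emph{A single map.} Let $\pi:H\to\bar H$ be a surjective, non-injective, label-preserving map of bicycles with $e(\bar H)>\frac9{10}e(H)$. Let $W_p$ be the set of vertices and edges of $\bar H$ with at least $p$ preimages. It is a subgraph, since $H$ is folded. The subgraph $W_2$ is nonempty. It is proper, since it has at most $e(H)-e(\bar H)$ edges. Moreover,
\[
\sum_{p\ge2}\chi(W_p)=\chi(H)-\chi(\bar H)=0.
\]
Hence every component of every $W_p$, $p\ge2$, has $\chi=0$ and contains exactly one cycle. It follows that if $W_p$ meets a cycle of $W_2$, it contains that cycle. The number of preimages is thus constant along each cycle of $W_2$, and over this cycle $\pi$ is a covering of degree at least $2$.

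\emph{A run.} Let $H_0,\dots,H_n$ be a chain with $n\ge1$ and $e(H_n)>\frac9{10}e(H_0)$. All its successors are of the first kind, so we have surjections $H_0\to\dots\to H_n$. Let $\mathcal C$ be the union of the cycles of $W_2$ for the map $H_0\to H_n$, and let $\mathcal C_\nu$ be its preimage in $H_\nu$.

By the first step, $\mathcal C_0$ is a disjoint union of cycles. So is $\mathcal C_\nu$, because it is the image of $\mathcal C_0$ and maps locally injectively to $\mathcal C$. The maps $\mathcal C_\nu\to\mathcal C_{\nu+1}$ are therefore coverings.

None of these coverings is injective. Indeed, the first step gives a cycle of $H_{\nu+1}$ that is multiply covered by $H_\nu$. Its image in $H_n$ is a closed path without backtracking in $W_2$, and so lies in $\mathcal C$.

Consequently the product of $2e(\mathcal C')$ over the components $\mathcal C'$ of $\mathcal C_\nu$ is at least halved at each step. A bicycle has at most two disjoint cycles, so this product starts below $(2M)^2$, and $n\le2\log_2(2M)$. Any chain splits into $O(\log M)$ such runs.
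\end{proof}

Put $\delta_M=\exp(-e^{\sqrt M})$.

\begin{proposition}\label{prop:nobicycle}
Almost surely, for all large $M$, no bicycle with at most $M$ edges has a $\delta_M$-placement.
\end{proposition}

\begin{proof}
\emph{Separating the vertices.} Let $N=O(\log^2M)$ exceed the bound in Lemma~\ref{lem:chain}, and set $\varepsilon_\nu=2^{-M^{\nu+2}}$. For large $M$ we have $\delta_M\le\varepsilon_{N+1}$. Suppose that a bicycle has an $\varepsilon_{\nu+1}$-placement in which two vertices are within distance $\varepsilon_\nu^2$. By Lemma~\ref{lem:fold}, it has a successor with an $\varepsilon_\nu$-placement. This cannot happen $N+1$ times in succession.

Thus, if the assertion fails at $M$, there are $0\le\nu\le N$ and a bicycle $H$, with $e(H)\le M$, having an $\varepsilon_{\nu+1}$-placement whose vertices are $\varepsilon_\nu^2$-separated.

\emph{The probability of closing two cycles.} Fix $\nu$, $H$, a root and a spanning tree. Let $e_1,e_2$ be the two remaining edges. Fix a point $x$ in an $\varepsilon_{\nu+1}$-net of $\T$. Place the root at $x$, and place the other vertices by following the tree exactly. Each edge then has a time, namely that of the step from its tail. Let $\Delta_1,\Delta_2$ be the errors on $e_1,e_2$.

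If $H$ has a placement as above, with root within $\varepsilon_{\nu+1}$ of $x$, then the following event occurs:
\begin{equation}\label{eq:event}
|\Delta_1|,|\Delta_2|\le CM\lambda^M\varepsilon_{\nu+1},\qquad\text{and the vertices are $\tfrac12\varepsilon_\nu^2$-separated.}
\end{equation}
Define $j$ by $2^{-j}=\varepsilon_\nu^2/64$, and freeze the coefficients of all other levels. Suppose that \eqref{eq:event} holds for some value of the coefficients of level $j$. For this value, distinct edges with the same label have times at least $16\cdot2^{-j}$ apart, because $H$ is folded. For any other value, the times differ from these by at most $2^{-j}/4$, by (F2).

For $k=1,2$, let $\zeta_k$ be the coefficient of level $j$, with the label of $e_k$, whose bump is centred nearest to the time of $e_k$. For all values of the coefficients of level $j$, the time of $e_k$ is in the plateau of this bump, and no other edge with that label has its time in the support. By (F1), the positions of the vertices do not depend on $\zeta_1,\zeta_2$. Moreover, of these two variables $\Delta_k$ depends only on $\zeta_k$, and $|\partial_{\zeta_k}\Delta_k|\ge\tau A_j$. The probability of \eqref{eq:event} is therefore at most
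\[
C\big(M\lambda^M\varepsilon_{\nu+1}/A_j\big)^2.
\]

\emph{Summation.} There are $O(\varepsilon_{\nu+1}^{-1})$ choices of $x$ and at most $e^{CM\log M}$ choices of the other data. Since $j=2M^{\nu+2}+6$ and $\log j=O(\log^3M)$, we have $A_j^{-2}\le\varepsilon_{\nu+1}^{-1/2}$ for large $M$. The probability of failure at $M$ is thus at most $e^{CM\log M}2^{-M^3/2}$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{corollary}\label{cor:count}
Almost surely, for all large $r$, the bound
\begin{equation}\label{eq:count}
\#\{\s\in S^\ell:|\s(x)-y|\le\delta\}\le10^\ell(2d)^{\ell/2}\qquad(x,y\in\T,\ 1\le\ell\le r)
\end{equation}
holds with $\delta=\delta_{5r}$.
\end{corollary}

\begin{proof}
Fix one word $\s_0$ in the set. For each $\s$ in the set, the element $\s_0^{-1}\s$ of the free group has length at most $2\ell$ and moves $x$ by at most $2\lambda^r\delta_{5r}$.

Suppose that two of these elements do not commute. Folding the wedge of the two corresponding loops gives a graph of rank $2$ with at most $4r$ edges. By Lemma~\ref{lem:fold}, it contains a bicycle with a $\delta_{4r}$-placement, contrary to Proposition~\ref{prop:nobicycle}. The elements therefore lie in a cyclic subgroup, and there are at most $4\ell+1\le5^\ell$ of them.

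A given element is represented by at most $2^\ell(2d)^{\ell/2}$ words of length $\ell$. Indeed, in the Cayley tree at most $\ell/2$ steps move away from the target, and the other steps are determined.
\end{proof}

\subsection{The trace estimate}
Let $\phi_n(x)=e^{2\pi inx}$, with $|n|$ large. Put
\[
k=\lceil\log_2|n|\rceil,\qquad m=2k,\qquad r=\lceil\log_2m\rceil,
\]
and let $j$ be the least integer with $A_j\le|n|^{-1/20}$. Then $A_j\ge|n|^{-1/19}$ and $j\asymp\log|n|/\log\log|n|$. If $\lambda$ is close enough to $1$, it follows that for large $|n|$,
\begin{equation}\label{eq:scales}
Cm\lambda^mA_j\le\tfrac14\,2^{-j},\qquad 33\cdot2^{-j}\le\delta_{5r}.
\end{equation}

The \emph{reference system} is obtained by setting the coefficients of level $j$ to zero. Let $\mathcal G_n$ be the event that it satisfies \eqref{eq:count} with $\delta=32\cdot2^{-j}$. This event is independent of the coefficients of level $j$. By Corollary~\ref{cor:count}, (F2) and \eqref{eq:scales}, almost surely $\mathcal G_n$ holds for all large $|n|$.

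Call a step of a path in the reference system \emph{isolated} if no other step with the same label has its time within $8\cdot2^{-j}$ of the time of this step.

\begin{lemma}\label{lem:isolated}
On $\mathcal G_n$, for each $x_0\in\T$, the proportion of words in $S^m$ whose path has no isolated step is at most $8^{-m}$.
\end{lemma}

\begin{proof}
Take a path without isolated steps. Call a step \emph{new} if no earlier step with its label has time within $16\cdot2^{-j}$. Each new step has a partner with the same label within $8\cdot2^{-j}$. This partner comes later and is not new, and distinct new steps have distinct partners. Hence at least $m/2$ steps are not new.

If step $p$ is not new, then $|x_p-x_{p'}|\le32\cdot2^{-j}$ for some $p'<p$. Attach to it the block of steps $p-\ell+1,\dots,p$, where $\ell=\min(p-p',r)$. Select the block of the last such step, then the block of the last such step preceding this block, and so on. The selected blocks are disjoint and have total length at least $m/2$.

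There are at most $3^m$ families of disjoint blocks. Fix one, and choose the letters in order. For a block of length $\ell<r$, the endpoint is close to the starting point. For a block of length $r$, it is close to one of at most $m\le2^r$ points that are already determined. In both cases \eqref{eq:count} leaves at most $20^\ell(2d)^{\ell/2}$ choices for the block. The proportion in question is therefore at most
\[
\big(60\,(2d)^{-1/4}\big)^m=(60/512)^m\le8^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have
\[
\norm{P^k\phi_n}^2=\langle P^m\phi_n,\phi_n\rangle=(2d)^{-m}\sum_{\s\in S^m}\int_\T\s'(x)^{1/2}e^{2\pi in(\s(x)-x)}\dd x.
\]
Freeze the coefficients of all levels other than $j$, and assume $\mathcal G_n$. By Lemma~\ref{lem:isolated}, the pairs $(x,\s)$ without an isolated step contribute at most $8^{-m}\lambda^m\le4^{-m}\le n^{-4}$.

Suppose that $(x,\s)$ has an isolated step. Let $\zeta$ be the coefficient of level $j$, with the label of this step, whose bump is centred nearest to its time. By (F2) and \eqref{eq:scales}, for all values of the coefficients of level $j$ this step stays in the plateau, and the other steps with that label stay outside the support. Only one term survives in the chain rule, and (F1) gives
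\[
|\partial_\zeta\s(x)|\ge\tau A_j\lambda^{-m}.
\]
Integrate against the density of $\zeta$, which is smooth and compactly supported, and integrate by parts five times. Using (F3) and $\s'\ge\lambda^{-m}$, we find
\[
\Big|\E_\zeta\,\s'(x)^{1/2}e^{2\pi in\s(x)}\Big|\le C|n|^{-5}A_j^{-10}\lambda^{C_0m},
\]
where $C_0$ is absolute. Now $A_j^{-10}\le|n|^{10/19}$. We fix $\lambda$ so close to $1$ that also $\lambda^{C_0m}\le C|n|^{9/19}$. Altogether,
\[
\E\big[\mathbf 1_{\mathcal G_n}\norm{P^k\phi_n}^2\big]\le Cn^{-4}.
\]
The spectral theorem gives $\norm{Q\phi_n}\le2^k\norm{P^k\phi_n}$, and $4^k\le4n^2$. Hence $\sum_n\mathbf 1_{\mathcal G_n}\norm{Q\phi_n}^2$, taken over large $|n|$, has finite expectation. Since $\mathcal G_n$ eventually holds, $\operatorname{rank}Q=\sum_n\norm{Q\phi_n}^2$ is almost surely finite.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Put $T_1=(1+T)/2$. Let $E_T$ be the set of $\xi\in\Omega$ such that $2\xi$ is rational, with denominator $v$ satisfying $v(T-T_1)<d+2$. This set is finite, and it is empty for $T\ge2d+5$. Fix $\xi\notin E_T$, and let $\gamma=\gamma_0+\tau h$ be as in Theorem~\ref{thm:main}.

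\subsection{Observability up to finite rank}
We prove an estimate that survives the deletion of any short interval of time.

\begin{lemma}\label{lem:finite}
There are $\varepsilon>0$ and a finite cover of $[0,T]$ by open intervals, depending only on $T$ and $\xi$, with the following property. Almost surely, for each interval $I$ of the cover there is an operator $K_I$ of finite rank such that
\begin{equation}\label{eq:finite}
\norm F\le C\norm{DF}_{L^2((0,T)\setminus I)}+\norm{K_IF}\qquad(F\in L^2(\T)).
\end{equation}
\end{lemma}

\begin{proof}
By compactness, it suffices to find $\varepsilon$ and $I\ni t_0$ for a given $t_0\in[0,T]$. Fix also $x_0\in\T$. Below, $C$ is independent of $\varepsilon$, $\gamma_0$ and the coefficients.

\emph{Chains for the stationary source.} Say that the time $t$ \emph{links} the points $t-\xi$ and $t+\xi$ of $\T$. Since $T_1>1$, the times in $(0,T_1)\setminus\{t_0\}$ link $y$ to $y+2\xi$ for all $y$ with at most one exception.

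If $2\xi$ is irrational, $x_0$ is therefore joined by such links to a forward or backward half-orbit of the rotation, which is dense. If $2\xi$ has denominator $v$, the orbit $x_0+v^{-1}\Z$ is a cycle of links, and it stays connected when one link is removed. In both cases there are distinct times
\[
t_1,\dots,t_d\in(T_1,T)\setminus\{t_0\}
\]
such that each point $t_i\pm\xi$ is joined to $x_0$ by a finite chain of links with times in $(0,T_1)\setminus\{t_0\}$.

Choose an open interval $I\ni t_0$ whose closure avoids the $t_i$ and the times of these links. Choose disjoint closed intervals $I_i\subset(T_1,T)\setminus I$, centred at $t_i$ and of length less than $\frac12$.

\emph{Chains for the moving source.} Replace each link by the branch of $b\circ a^{-1}$ or $a\circ b^{-1}$ near the same time, and compose. For a small fixed arc $J_0\ni x_0$ and small $\varepsilon$, this gives maps $\alpha_i,\beta_i$ on $J_0$ that depend only on $\gamma|_{[0,T_1]}$. They are $C\varepsilon$-close in $C^1$ to the rotations taking $x_0$ to $t_i-\xi$ and $t_i+\xi$, respectively. Telescoping along the chains gives
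\begin{equation}\label{eq:transport}
\norm{F\circ\alpha_i-F}_{L^2(J_0)}+\norm{F\circ\beta_i-F}_{L^2(J_0)}\le C\norm{DF}_{L^2((0,T)\setminus I)}.
\end{equation}
After shrinking $J_0$, use a fixed cut-off to extend $\alpha_i,\beta_i$ to circle diffeomorphisms that are $C\varepsilon$-close to the same rotations.

\emph{Reduction to the model.} Take $j_0\ge3$ so large that no bump of level $j\ge j_0$ meets two of the sets $[0,T_1],I_1,\dots,I_d$. Condition on the coefficients of level below $j_0$, and on those whose bumps meet $[0,T_1]$. The maps $\alpha_i,\beta_i$ are now deterministic.

Add to $\gamma_0$ the terms of $\tau h$ of level below $j_0$. With a cut-off, extend this sum from $I_i$ to a $1$-periodic function $\gamma_i^0$ that is $C\varepsilon$-close to $\xi$ in $C^1$. Put $\omega_{i,j,l}=\omega_{j,l}$ when the bump meets $I_i$, and fill the remaining residue classes of $l$ with auxiliary independent variables. We obtain the model of Section~\ref{sec:random}, with
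\[
\gamma_i=\gamma\ \text{on }I_i,\qquad \norm{g_i-\operatorname{id}}_{C^1}\le C\varepsilon.
\]
For small $\varepsilon$, Theorem~\ref{thm:gap} shows that $Q$ has finite rank almost surely.

\emph{A local estimate.} Let $J\ni x_0$ be a sufficiently small fixed arc. For $x\in J$ and small $\varepsilon$, we have $g_i(x)\in J_0$, and there is $t\in I_i$ with $\alpha_i(x)=a(t)$ and $\beta_i(g_i(x))=b(t)$. With \eqref{eq:transport}, this gives
\[
\norm{F\circ g_i-F}_{L^2(J)}\le C\norm{DF}_{L^2((0,T)\setminus I)}.
\]
For $\vartheta\in C_c^\infty(J)$, write
\[
U_{g_i}(\vartheta F)-\vartheta F=\vartheta\,(F\circ g_i-F)+\big((g_i')^{1/2}\vartheta\circ g_i-\vartheta\big)F\circ g_i.
\]
By the definition of $Q$, every $f$ satisfies
\[
\norm f\le2\norm{f-Pf}+\norm{Qf}\le2\max_i\norm{U_{g_i}f-f}+\norm{Qf}.
\]
Consequently,
\[
\norm{\vartheta F}\le C\norm{DF}_{L^2((0,T)\setminus I)}+C\varepsilon\norm F+\norm{Q(\vartheta F)}.
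\]
Cover $\T$ by finitely many arcs $J$, intersect the corresponding intervals $I$, and sum over a fixed partition of unity. For small $\varepsilon$ the term $C\varepsilon\norm F$ is absorbed, and \eqref{eq:finite} follows. Its validity depends only on $\gamma$, so Fubini's theorem removes the conditioning and the auxiliary variables.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite} and \eqref{eq:O}, almost surely $O$ has closed range. To prove \eqref{eq:obs}, it remains to show that $\N=\ker O$ is trivial. For an open interval $I'$, let
\[
\N(I')=\{F\in L^2_0(\T):OF=0\text{ on }(0,T)\setminus I'\}.
\]

\emph{Short intervals carry no new information.} By \eqref{eq:finite} and \eqref{eq:O}, $\N(I)$ is finite-dimensional for each $I$ in the cover. As $I'$ shrinks to a point $t_0\in(0,T)$, the spaces $\N(I')$ decrease, and their intersection is $\N$. Hence $\N(I')=\N$ for all short intervals $I'\ni t_0$. In particular, $t_0$ is interior to the plateau of a bump for which
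\begin{equation}\label{eq:same}
\N(I')=\N,\qquad I'=\{t:|2^jt-l|<1\}\subset(0,T).
\end{equation}

\emph{Varying one coefficient.} Fix any bump, with coefficient $\zeta$ and interval $I'\subset(0,T)$, and freeze the other coefficients. The space $\N(I')$ does not depend on $\zeta$. Let $\Sigma$ be the set of values of $\zeta$ for which $\N(I')\subset\ker O$. Almost every point of $\Sigma$ is a density point of $\Sigma$. There are countably many bumps. So almost surely, whenever a bump satisfies \eqref{eq:same}, its coefficient is an accumulation point of the corresponding set $\Sigma$.

On the plateau, changing $\zeta$ translates $\gamma$ by a constant. Let $F\in\N$ and put $u(t,y)=\varphi_F(t,\gamma(t)+y)$. We have shown that, for $t$ near any given $t_0$, the function $u(\cdot,y)$ vanishes at $y=0$ and along a sequence of nonzero $y$ tending to $0$. It satisfies
\[
(1-\gamma'^2)u_{yy}+2\gamma'u_{ty}+\gamma''u_y-u_{tt}-Vu=0.
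\]
The coefficients are smooth and $1-\gamma'^2>0$. By partial hypoellipticity \cite[Theorem~4.4.8]{Hormander}, $u$ is a $C^2$ function of $y$ with values in the distributions in $t$. These values are the traces used above, since $y\mapsto u(\cdot,y)$ is continuous in $L^2$. Therefore $u(\cdot,0)=u_y(\cdot,0)=0$ on $(0,T)$.

\emph{Propagation.} Since the Cauchy data on the trajectory vanish, both $\varphi_F\mathbf 1_{x>\gamma(t)}$ and $\varphi_F\mathbf 1_{x<\gamma(t)}$ solve the homogeneous equation in $(0,T)\times\Omega$. The first vanishes near $x=0$. Mollify it in $t$, and use the energy estimate with $x$ as the evolution variable. This shows that it vanishes for $x<t<T-x$. The second is treated in the same way from $x=\frac12$.

Thus $\varphi_F=0$ for $\frac12<t<T-\frac12$. This interval is nonempty, so $F=0$, and \eqref{eq:obs} holds. The statement about \eqref{eq:line} follows from the case $V=0$ and Theorem~\ref{thm:crit}.
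\end{proof}

\section{A moving damper}\label{sec:damp}

\begin{proof}[Proof of Corollary~\ref{cor:damp}]
\emph{The trajectory.} Choose $T\in(1,\Theta)$, an irrational $\xi'$ near $\xi$, and a small $\tau$. By Theorem~\ref{thm:main}, some realisation of $\xi'+\tau h$ satisfies Theorem~\ref{thm:crit}(iii) on $[0,T]$. Multiply $h$ by a fixed cut-off that equals $1$ on $[0,T]$ and is supported in an interval of length $\Theta$, and extend periodically. The resulting trajectory is as close to $\xi$ in $C^\infty$ as we wish.

\emph{The closed loop.} Consider a force $q(t)\delta_{\gamma(t)}$, and extend $w$ to an odd $1$-periodic function of $x$. Put $Z(t,y)=(w_t-w_x)(t,t-y)$. Then $Z(t)\in L^2_0(\T)$, and
\[
\mathcal E=\frac12\int_\Omega(w_t^2+w_x^2)\dd x=\frac14\norm Z^2,\qquad w_t(t,x)=\frac12\big(Z(t,t-x)-Z(t,t+x)\big).
\]
The equation becomes $\partial_tZ=q(t)(\delta_{a(t)}-\delta_{b(t)})$. Thus $Z(\cdot,y)$ is piecewise constant. It jumps by $q/a'$ when $a(t)=y$, and by $-q/b'$ when $b(t)=y$. If $Z^-$ denotes the value just before a jump, then
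\begin{equation}\label{eq:trace}
\{w_t\}=\frac12\Big(Z^-(t,a(t))-Z^-(t,b(t))+\frac{q(t)}{1-\gamma'(t)^2}\Big),\qquad \mathcal E'=q\,\{w_t\}.
\end{equation}
On a time interval of sufficiently small fixed length, each $y$ undergoes at most one jump. There the relation $q=-\sigma\{w_t\}$ determines $q$ explicitly from the initial value of $Z$. The closed loop is therefore well posed.

\emph{Decay.} By \eqref{eq:trace}, $\mathcal E(0)-\mathcal E(T)=\sigma^{-1}\norm q^2_{L^2(0,T)}$. On $[0,T]$, the difference $Z^-(t,y)-Z(0,y)$ is a sum of a bounded number of jumps. So \eqref{eq:trace} also gives $\norm{DZ(0)}\le C\norm q_{L^2(0,T)}$. By Theorem~\ref{thm:crit}(iii),
\[
\mathcal E(0)\le C\big(\mathcal E(0)-\mathcal E(T)\big).
\]
A shift of time by $\Theta$ only rotates $a$ and $b$ by the same angle. Hence the energy is multiplied by at most a fixed factor less than $1$ over each period.
\end{proof}

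The small divisors of pointwise control thus come from the commutativity of the rotations generated by a stationary source. Piecewise uniform motion replaces these rotations by an amenable group, which is still not enough. A typical small smooth motion makes the graph of rays locally almost a tree, and then no derivative is lost. Our proof gives neither an explicit trajectory nor a bound on the control cost as $\tau\to0$. In particular, it does not decide whether a sinusoidal motion is exactly controlling.

\end{document}
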